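\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\hat}{\widehat}

\title[The NLS limit for 2D focusing bosons]{A short proof of the NLS limit for 2D focusing bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ trapped bosons in the plane, with a possibly attractive interaction of range $N^{-\beta}$. Lewin, Nam and Rougerie proved that strict stability of the Hartree functional implies convergence of the ground state energy and of the ground states to those of the cubic nonlinear Schr\"odinger functional, if the trap grows like $|x|^s$ and $\beta<(s+1)/(s+2)$. We give a short proof of their theorem, magnetic field included, which works for every $\beta>0$ and every confining potential. We condition on the positions of half of the particles, and exchange particles between the two halves at random. No energy cut-off, moment estimate, quantitative de Finetti theorem or bootstrap is needed.
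\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In two dimensions, a contact interaction scales in the same way as the kinetic energy. An attractive Bose--Einstein condensate is therefore stable below a critical coupling, and collapses above it. To justify this picture from many-body quantum mechanics, one must exclude that correlations make the gas collapse while all uncorrelated states are still stable. This note gives an elementary way of doing so.

\medskip

The condensate is described by the nonlinear Schr\"odinger (NLS) functional
\begin{equation}\label{eq:NLS}
\cE_{\rm NLS}(u)=\langle u,hu\rangle+\frac a2\int_{\R^2}|u|^4,\qquad h=(i\nabla+A(x))^2+V(x),
\end{equation}
on the unit sphere of $\gH=L^2(\R^2)$. The operator $h$ is defined by its quadratic form, and all energies are $+\infty$ outside the form domain. On the external fields we assume
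\begin{equation}\label{eq:ass-V}
A\in L^2_{\rm loc}(\R^2,\R^2),\qquad V\in L^1_{\rm loc}(\R^2,\R),\qquad V\ge1,\qquad \lim_{|x|\to\infty}V(x)=+\infty.
\end{equation}
Any other lower bound on $V$ reduces to this one by adding a constant. The underlying many-body Hamiltonian is
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^Nh_j+\frac1{N-1}\sum_{1\le i<j\le N}w_N(x_i-x_j),\qquad w_N(x)=N^{2\beta}w(N^\beta x),
\end{equation}
on the bosonic space $\gH^N=\bigotimes_{\rm sym}^N\gH$. With the convention $\hat f(p)=\int f(x)e^{-ip\cdot x}dx$, we require
\begin{equation}\label{eq:ass-w1}
w,\hat w\in L^1(\R^2,\R),\qquad w(x)=w(-x),\qquad \int_{\R^2}w=a.
\end{equation}

The energy per particle of an uncorrelated state $u^{\otimes N}$ is the Hartree functional
\begin{equation}\label{eq:Hartree}
\cE_{{\rm H},N}(u)=\langle u,hu\rangle+\frac12\int_{\R^2}|u|^2\,(w_N*|u|^2).
\end{equation}
We assume that it is \emph{strictly stable} in the sense of~\cite{LNR16,LNR17}: for some $\eps\in(0,1)$,
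\begin{equation}\label{eq:ass-w2}
\frac12\int_{\R^2}|u|^2\,(w*|u|^2)\ge-(1-\eps)\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2\qquad\text{for all }u\in H^1(\R^2).
\end{equation}
A sufficient condition is $\int|w_-|<a^*$, where $w_-$ is the negative part of $w$ and $a^*>0$ is the best constant in the Gagliardo--Nirenberg inequality~\cite{Weinstein}
\begin{equation}\label{eq:GN}
\frac{a^*}2\|u\|_{L^4}^4\le\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2.
\end{equation}

The main difficulty is to pass from the one-body condition~\eqref{eq:ass-w2} to stability of the second kind, $H_N\ge-CN$, in the dilute regime $\beta>1/2$. (Constants denoted by $C$ never depend on $N$.) Lewin, Nam and Rougerie~\cite{LNR17} did this, and derived~\eqref{eq:NLS} from~\eqref{eq:HN}, under the further conditions
\begin{equation}\label{eq:LNR}
V(x)\ge C^{-1}\big(|A(x)|^2+|x|^s\big)-C\qquad\text{and}\qquad0<\beta<\frac{s+1}{s+2}
\end{equation}
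for some $s>0$. For $\int|w_-|<a^*$, the range was extended to $\beta<1$ by Nam and Rougerie~\cite{NR}, then to all $\beta>0$ and to exponential scalings by Junge and Visconti~\cite{JV}. Such stability bounds are an input for the derivation of the focusing NLS dynamics~\cite{CH}, and for the recent analysis of point-interacting bosons by Frank and Seiringer~\cite{FS}.

Our purpose is to give a simpler proof of the theorem of~\cite{LNR17}. The proof makes no use of the conditions~\eqref{eq:LNR}, so we drop them.

\section{Main results}

\subsection{Statements}

Let
$$
e_N=N^{-1}\inf_{\Psi\in\gH^N,\ \|\Psi\|=1}\langle\Psi,H_N\Psi\rangle,\qquad e_{\rm NLS}=\inf_{\|u\|_{L^2}=1}\cE_{\rm NLS}(u),
$$
and let $\gamma_\Psi^{(k)}=\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|$ be the $k$-particle density matrix of a normalized $\Psi\in\gH^N$. The following statement contains~\cite[Theorem~1]{LNR17}.

\begin{theorem}[\textbf{Stability and NLS limit}]\label{thm:main}\mbox{}\\
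Let $\beta>0$, and let \eqref{eq:ass-V}, \eqref{eq:ass-w1} and \eqref{eq:ass-w2} hold. Then $H_N\ge\frac\eps2\sum_{j=1}^Nh_j$ for large $N$, and
\begin{equation}\label{eq:cv-energy}
\boxed{\lim_{N\to\infty}e_N=e_{\rm NLS}>-\infty.}
\end{equation}
Let $\Psi_N\in\gH^N$ be ground states of $H_N$, or any normalized vectors with $\langle\Psi_N,H_N\Psi_N\rangle=Ne_N+o(N)$. Then, along a subsequence,
\begin{equation}\label{eq:cv-states}
\boxed{\lim_{N\to\infty}\Tr\left|\gamma_{\Psi_N}^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\right|=0\quad\text{for all }k\ge1,}
\end{equation}
where $\mu$ is a Borel probability measure supported on the minimizers of $\cE_{\rm NLS}$. When the minimizer $u_0$ is unique modulo a phase, the full sequence $\gamma_{\Psi_N}^{(k)}$ converges to $|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|$ in trace norm, for every $k$.
\end{theorem}

\subsection{Relation to earlier proofs}

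The proof in~\cite{LNR17} projects onto the low-lying eigenfunctions of $h$, counts them by a Cwikel--Lieb--Rozenblum bound, and applies a quantitative quantum de Finetti theorem. The projection error is controlled by a second moment estimate for ground states. That estimate involves the unknown energy, so the argument is closed by a bootstrap. The shortest proof we know of, in~\cite{NR}, has the same structure and uses the information-theoretic de Finetti theorem of Brand\~ao and Harrow~\cite{BH}. In~\cite{JV} the latter theorem is combined with a decomposition of the state according to the occupation of many energy shells.

Here all these steps are replaced by one application of Hoeffding's inequality and one Schur test. Like the earlier proofs, ours ends with compactness and the qualitative quantum de Finetti theorem, which plays no role in the stability bound. We do not recover all of~\cite{NR,JV}. These papers allow unbounded $w$, and~\cite{JV} treats the range $\exp(-N^\kappa)$ for all $\kappa<1$, whereas our estimate gives only $\kappa<1/3$ (Remark~\ref{rem:exp}).

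Several of the ideas we use are borrowed. The closest argument is that of Lewin~\cite[Section~3]{Lewin}. Following L\'evy-Leblond~\cite{LevyLeblond}, he splits the particles into two groups, treats one of them as classical, and applies the Hoffmann-Ostenhof inequality to the other. His error term is of order $N^{2\beta-1}$. Constructing de Finetti measures by conditioning on measurements is the method of~\cite{KR,BH}. The expansion of $w_N$ in plane waves, leading to a Hartree functional of mixed states, is used in~\cite{Rougerie,NR}. Comparing two halves of a sample by randomly exchanging their members is the symmetrization trick of empirical process theory, which goes back to Vapnik and Chervonenkis~\cite{VC}. The compactness argument for density matrices is as in~\cite[Section~3]{LNR14}. What seems to be new is the relative error bound of Lemma~\ref{lem:pair} and its use in this problem.

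\subsection{Strategy of proof}\label{sec:strategy}

We will show that the energy of any $N$-body state is close to an average of Hartree energies of mixed one-body states.

Let $\cS$ be the set of operators $\gamma\ge0$ on $\gH$ with $\Tr\gamma=1$. It is a complete separable metric space for the trace norm. The density of $\gamma=\sum_j\nu_j|u_j\rangle\langle u_j|$ is $\rho_\gamma=\sum_j\nu_j|u_j|^2$. The quantity $\Tr(h\gamma)=\sup_L\Tr(\min(h,L)\gamma)\in[1,\infty]$ is lower semicontinuous on $\cS$. When it is finite, we extend~\eqref{eq:Hartree} and~\eqref{eq:NLS} by
$$
\cE_{{\rm H},N}(\gamma)=\Tr(h\gamma)+\frac12\int\rho_\gamma\,(w_N*\rho_\gamma),\qquad \cE_{\rm NLS}(\gamma)=\Tr(h\gamma)+\frac a2\int\rho_\gamma^2 .
$$
The convexity inequality $|\nabla\sqrt{\rho_\gamma}|^2\le\sum_j\nu_j|\nabla|u_j||^2$ and the diamagnetic inequality $|\nabla|u||\le|(i\nabla+A)u|$, see~\cite[Theorems~7.8 and~7.21]{LiebLoss}, together with $V\ge1$, give the Hoffmann-Ostenhof bound~\cite{HO}
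\begin{equation}\label{eq:HO}
\|\sqrt{\rho_\gamma}\|_{H^1}^2\le\Tr(h\gamma).
\end{equation}
By scaling, \eqref{eq:ass-w2} also holds with $w_N$ in place of $w$. Taking $u=\sqrt{\rho_\gamma}$ we obtain
\begin{equation}\label{eq:coercive}
\cE_{{\rm H},N}(\gamma)\ge\eps\Tr(h\gamma)\qquad\text{for all }\gamma\in\cS.
\end{equation}

Now let $\Psi\in\gH^N$ be normalized, with $N\ge2$. We regard $x_1,\dots,x_N$ as random variables with joint density $|\Psi|^2$, and write $\bP$ and $\E$ for probability and expectation. Set
\begin{equation}\label{eq:def-gammaY}
n=\lfloor N/2\rfloor,\qquad Y=(x_1,\dots,x_n),\qquad\Psi_Y=\frac{\Psi(Y,\cdot)}{\|\Psi(Y,\cdot)\|}\in\gH^{N-n},\qquad\gamma_Y=\gamma_{\Psi_Y}^{(1)}.
\end{equation}
Then $\gamma_Y$ is a random element of $\cS$. Its density $\rho_Y$ is the conditional density, given $Y$, of each $x_j$ with $j>n$. Since $Y$ has density $\|\Psi(Y,\cdot)\|^2$, Fubini's theorem and monotone convergence give
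\begin{equation}\label{eq:mean}
\E\,\gamma_Y=\gamma_\Psi^{(1)},\qquad\E\Tr(h\gamma_Y)=\Tr\big(h\gamma_\Psi^{(1)}\big).
\end{equation}
The one-body energy is thus reproduced exactly. The interaction energy is determined by
$$
G_\Psi(p)=\E\,e^{-ip\cdot(x_1-x_2)}=\Tr\big(e^{-ip\cdot(x_1-x_2)}\gamma_\Psi^{(2)}\big),
$$
for which we have the following estimate.

\begin{lemma}[\textbf{Pair correlations}]\label{lem:pair}\mbox{}\\
For every normalized $\Psi\in\gH^N$, every $p\in\R^2$ and every $\delta>0$,
\begin{equation}\label{eq:pair}
\Big|G_\Psi(p)-\E|\hat\rho_Y(p)|^2\Big|\le\delta\,\E|\hat\rho_Y(p)|+8e^{-n\delta^2/16}.
\end{equation}
\end{lemma}

We must integrate this against $|\hat w_N(p)|$, whose integral is of order $N^{2\beta}$. An error of order $1/N$ for every $p$ would be useless for $\beta>1/2$. In~\eqref{eq:pair}, however, the term independent of $p$ is exponentially small. The other term carries the factor $|\hat\rho_Y(p)|$, whose integral against $|\hat w_N|$ is controlled by the one-body energy up to a logarithm. This leads to the second lemma.

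\begin{lemma}[\textbf{Many-body energy as an averaged Hartree energy}]\label{lem:energy}\mbox{}\\
For every normalized $\Psi\in\gH^N$ with $\Tr(h\gamma_\Psi^{(1)})<\infty$,
\begin{equation}\label{eq:energy}
\left|\frac{\langle\Psi,H_N\Psi\rangle}N-\E\,\cE_{{\rm H},N}(\gamma_Y)\right|\le\eta_N\Tr\big(h\gamma_\Psi^{(1)}\big),\qquad\eta_N=C\,\frac{(\log N)^{3/2}}{\sqrt N},
\end{equation}
where $C$ depends only on $w$ and $\beta$.
\end{lemma}

The error is linear in the one-body energy, so it is absorbed by~\eqref{eq:coercive}, and stability follows without iteration. To identify the limit we have to return from mixed states to pure ones. For this we use the classical theorem of St{\o}rmer and Hudson--Moody~\cite{Stormer,HM}, see also~\cite[Theorem~2.1]{LNR14}.

\begin{theorem}[\textbf{Quantum de Finetti}]\label{thm:deF}\mbox{}\\
For $k\ge1$, let $\gamma^{(k)}\ge0$ be operators of trace one on $\gH^k$ such that $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. Then there is a Borel probability measure $\mu$ on the unit sphere of $\gH$ with $\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)$ for all $k$.
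\end{theorem}

\noindent{\bf Organization of the paper.} Lemmas~\ref{lem:pair} and~\ref{lem:energy} are proved in Sections~\ref{sec:pair} and~\ref{sec:energy}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. For completeness, two standard facts about states of bounded energy are proved in Appendix~\ref{sec:app}.

\section{Random exchanges: Proof of Lemma~\ref{lem:pair}}\label{sec:pair}

For $\ell>n$ we have $\E[e^{-ip\cdot x_\ell}\,|\,Y]=\hat\rho_Y(p)$. Let $j\le n$, so that $x_j$ is a function of $Y$. Taking $\ell=N$ and $\ell=n+j$ respectively, we find
$$
\E\Big[e^{-ip\cdot x_j}\,\overline{\hat\rho_Y(p)}\Big]=\E\,e^{-ip\cdot(x_j-x_N)}=G_\Psi(p),\qquad
\E\Big[e^{-ip\cdot x_{n+j}}\,\overline{\hat\rho_Y(p)}\Big]=\E|\hat\rho_Y(p)|^2.
$$
Subtracting and averaging over $j$ gives the identity
\begin{equation}\label{eq:identity}
G_\Psi(p)-\E|\hat\rho_Y(p)|^2=\E\Big[Z\,\overline{\hat\rho_Y(p)}\Big],
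\end{equation}
where
$$
Z=\frac1n\sum_{j=1}^nc_j,\qquad c_j=e^{-ip\cdot x_j}-e^{-ip\cdot x_{n+j}}.
$$
Since $|Z|\le2$ and $|\hat\rho_Y(p)|\le1$, the modulus of~\eqref{eq:identity} is at most
\begin{equation}\label{eq:split}
\delta\,\E|\hat\rho_Y(p)|+2\,\bP(|Z|>\delta).
\end{equation}

Exchanging $x_j$ and $x_{n+j}$ preserves $|\Psi|^2$, changes the sign of $c_j$, and leaves the other $c_i$ unchanged. Hence $Z$ has the same law as $n^{-1}\sum_j\sigma_jc_j$, where the $\sigma_j$ are uniform random signs, independent of each other and of the positions. For fixed real numbers $b_j\in[-2,2]$, Hoeffding's inequality~\cite{Hoeffding} states that
$$
\bP\bigg(\Big|\frac1n\sum_{j=1}^n\sigma_jb_j\Big|>t\bigg)\le2e^{-nt^2/8}\qquad\text{for all }t>0.
$$
We apply it at fixed positions to the real and imaginary parts of the $c_j$, with $t=\delta/\sqrt2$, and then average over the positions. This gives $\bP(|Z|>\delta)\le4e^{-n\delta^2/16}$, and~\eqref{eq:pair} follows from~\eqref{eq:split}.\qed

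\section{Summing over momenta: Proof of Lemma~\ref{lem:energy}}\label{sec:energy}

Write $\lambda=N^\beta\ge1$, so that $\hat w_N(p)=\hat w(p/\lambda)$. We first show that
\begin{equation}\label{eq:Schur}
\int_{\R^2}|\hat w_N(p)|\,|\hat\rho_\gamma(p)|\,dp\le C\log(1+\lambda^2)\Tr(h\gamma)\qquad\text{for all }\gamma\in\cS.
\end{equation}
With $u=\sqrt{\rho_\gamma}$ we have $\hat\rho_\gamma(p)=(2\pi)^{-2}\int\hat u(q+p)\overline{\hat u(q)}\,dq$. We put $k=q+p$ and use
$$
2|\hat u(k)||\hat u(q)|\le\frac{1+|k|^2}{1+|q|^2}|\hat u(k)|^2+\frac{1+|q|^2}{1+|k|^2}|\hat u(q)|^2.
$$
As $\hat w_N$ is even, the two terms contribute equally, and the left side of~\eqref{eq:Schur} is at most
$$
\frac1{(2\pi)^2}\int(1+|k|^2)|\hat u(k)|^2\left(\int\frac{|\hat w_N(k-q)|}{1+|q|^2}\,dq\right)dk.
$$
In the inner integral, the region $|q|\le\lambda$ contributes at most $\pi\|w\|_{L^1}\log(1+\lambda^2)$, and the region $|q|>\lambda$ at most $\lambda^{-2}\|\hat w_N\|_{L^1}=\|\hat w\|_{L^1}$. Thus~\eqref{eq:Schur} follows from~\eqref{eq:HO}.

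By symmetry, $N^{-1}\langle\Psi,H_N\Psi\rangle=\Tr(h\gamma_\Psi^{(1)})+\frac12\E\,w_N(x_1-x_2)$. Fourier inversion and~\eqref{eq:mean} therefore give
$$
\frac{\langle\Psi,H_N\Psi\rangle}N-\E\,\cE_{{\rm H},N}(\gamma_Y)=\frac1{8\pi^2}\int_{\R^2}\hat w_N(p)\Big(G_\Psi(p)-\E|\hat\rho_Y(p)|^2\Big)dp.
$$
By Lemma~\ref{lem:pair}, \eqref{eq:Schur} and~\eqref{eq:mean}, the modulus of the right side is at most
\begin{equation}\label{eq:error}
C\delta\log(1+\lambda^2)\Tr\big(h\gamma_\Psi^{(1)}\big)+C\lambda^2e^{-n\delta^2/16}.
\end{equation}
Choose $\delta$ so that $n\delta^2=16\log(N\lambda^2)$. Then $\delta\le C\sqrt{(\log N)/N}$ and the last term equals $C/N$. Since $\Tr(h\gamma_\Psi^{(1)})\ge1$, this proves~\eqref{eq:energy}.\qed

\section{Passing to the limit: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent{\bf Stability.} Lemma~\ref{lem:energy}, \eqref{eq:coercive} and~\eqref{eq:mean} show that
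\begin{equation}\label{eq:stability}
\frac{\langle\Psi,H_N\Psi\rangle}N\ge(\eps-\eta_N)\Tr\big(h\gamma_\Psi^{(1)}\big)
\end{equation}
for every normalized $\Psi$ in the form domain. Since $\eta_N\to0$, this is the claimed lower bound on $H_N$. In the other direction, $e_N\le\cE_{{\rm H},N}(u)\to\cE_{\rm NLS}(u)$ for every normalized $u$, by Lemma~\ref{lem:NLS}. Hence
\begin{equation}\label{eq:upper}
0\le\limsup_{N\to\infty}e_N\le e_{\rm NLS}<\infty.
\end{equation}
Let $\Psi_N$ be as in the theorem, and let $\gamma_N$ be the random state~\eqref{eq:def-gammaY} built from it. By~\eqref{eq:stability}, \eqref{eq:upper} and Lemma~\ref{lem:energy}, for large $N$,
\begin{equation}\label{eq:apriori}
\E\Tr(h\gamma_N)=\Tr\big(h\gamma_{\Psi_N}^{(1)}\big)\le C,\qquad e_N=\E\,\cE_{{\rm H},N}(\gamma_N)+o(1).
\end{equation}

\medskip

\noindent{\bf Two limits.} Start from an arbitrary subsequence. By~\eqref{eq:apriori}, Lemma~\ref{lem:compact} and a diagonal extraction, we may assume that $\gamma_{\Psi_N}^{(k)}$ converges in trace norm for every $k$. Partial traces are continuous, so Theorem~\ref{thm:deF} applies to the limits. Thus~\eqref{eq:cv-states} holds for some probability measure $\mu$ on the unit sphere.

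Moreover, $\bP(\Tr(h\gamma_N)>M)\le C/M$, so by Lemma~\ref{lem:compact} the laws of the $\gamma_N$ are tight on $\cS$. We now use the theorems of Prokhorov and Skorokhod~\cite[Theorems~5.1 and~6.7]{Billingsley}: a tight sequence of laws on a complete separable metric space has a subsequence which is realized by almost surely convergent random variables on a single probability space. Only the law of each $\gamma_N$ matters below. After a further extraction we may therefore assume that
$$
\gamma_N\to\gamma_\infty\quad\text{in }\cS,\text{ almost surely}.
$$

\medskip

\noindent{\bf The two limits have the same energy.} By bounded convergence, \eqref{eq:mean} and~\eqref{eq:cv-states},
$$
\E\,\gamma_\infty=\lim_{N\to\infty}\gamma_{\Psi_N}^{(1)}=\int|u\rangle\langle u|\,d\mu(u).
$$
Testing against $\min(h,L)$, letting $L\to\infty$ and using~\eqref{eq:apriori}, we get
\begin{equation}\label{eq:same-h}
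\E\Tr(h\gamma_\infty)=\int\langle u,hu\rangle\,d\mu(u)\le C.
\end{equation}
Next, fix $p\in\R^2$. The function $\gamma\mapsto\hat\rho_\gamma(p)=\Tr(e^{-ip\cdot x}\gamma)$ is bounded and continuous on $\cS$. By Lemma~\ref{lem:pair} with $\delta=N^{-1/4}$, and~\eqref{eq:cv-states} with $k=2$,
$$
\E|\hat\rho_{\gamma_\infty}(p)|^2=\lim_{N\to\infty}\E|\hat\rho_{\gamma_N}(p)|^2=\lim_{N\to\infty}G_{\Psi_N}(p)=\int\big|\hat{|u|^2}(p)\big|^2\,d\mu(u).
$$
We integrate over $p$. The theorems of Tonelli and Plancherel give
\begin{equation}\label{eq:same-int}
\E\int_{\R^2}\rho_{\gamma_\infty}^2=\int\|u\|_{L^4}^4\,d\mu(u).
\end{equation}
This is finite by~\eqref{eq:same-h}, because \eqref{eq:GN} and~\eqref{eq:HO} give $\|u\|_{L^4}^4\le C\langle u,hu\rangle$ for normalized $u$. Whatever the sign of $a$, we may thus combine~\eqref{eq:same-h} and~\eqref{eq:same-int} into
$$
\E\,\cE_{\rm NLS}(\gamma_\infty)=\int\cE_{\rm NLS}(u)\,d\mu(u).
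$$

\medskip

\noindent{\bf Conclusion.} By~\eqref{eq:coercive} the random variables $\cE_{{\rm H},N}(\gamma_N)$ are nonnegative. Fatou's lemma, together with \eqref{eq:upper}, \eqref{eq:apriori} and Lemma~\ref{lem:NLS}, yields along our subsequence
$$
e_{\rm NLS}\ge\limsup_{N\to\infty}e_N\ge\liminf_{N\to\infty}e_N\ge\E\,\cE_{\rm NLS}(\gamma_\infty)=\int\cE_{\rm NLS}(u)\,d\mu(u)\ge e_{\rm NLS}.
$$
Equality holds throughout. Hence $e_N\to e_{\rm NLS}$ along the subsequence, and $\mu$-almost every $u$ is a minimizer. The initial subsequence was arbitrary, so~\eqref{eq:cv-energy} holds for the full sequence. If the minimizer is unique modulo a phase, the limit in~\eqref{eq:cv-states} is $|u_0^{\otimes k}\rangle\langle u_0^{\otimes k}|$ for every such subsequence, and the full sequence of density matrices converges as well.\qed

\begin{remark}\label{rem:exp}
The choice $\lambda=N^\beta$ was used only to ensure that $\lambda\to\infty$ and $\eta_N\to0$. By~\eqref{eq:error}, Theorem~\ref{thm:main} therefore holds for $w_N=\lambda^2w(\lambda\,\cdot)$ whenever $\lambda\to\infty$ and $\log\lambda=o(N^{1/3})$.
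\end{remark}

\appendix

\section{States of bounded energy}\label{sec:app}

\begin{lemma}[\textbf{Compactness}]\label{lem:compact}\mbox{}\\
Let $k\ge1$, $M>0$ and $K=h_1+\dots+h_k$. The operators $\Gamma\ge0$ on $\gH^k$ with $\Tr\Gamma=1$ and $\Tr(K\Gamma)\le M$ form a compact set for the trace norm.
\end{lemma}

\begin{proof}
We recall why $h$ has compact resolvent. A set of functions on which $\langle u,hu\rangle$ is bounded is bounded in $L^4$ by the diamagnetic inequality and~\eqref{eq:GN}, and in $W^{1,1}_{\rm loc}$ because $A\in L^2_{\rm loc}$. By Rellich's theorem it is relatively compact in $L^1_{\rm loc}$, hence in $L^2_{\rm loc}$, and hence in $L^2$ since $V\to\infty$.

Consequently $P=\mathds{1}(K\le L)$ has finite rank. For $\Gamma$ in our set, the Cauchy--Schwarz inequality gives $\Tr|\Gamma-P\Gamma P|\le2\sqrt{\Tr((1-P)\Gamma)}\le2\sqrt{M/L}$. The set is thus totally bounded. It is closed because $\Tr(K\Gamma)$ is lower semicontinuous.
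\end{proof}

\begin{lemma}[\textbf{Limit of the Hartree functional}]\label{lem:NLS}\mbox{}\\
Let $\gamma\in\cS$. Then $\cE_{{\rm H},N}(\gamma)\to\cE_{\rm NLS}(\gamma)$. If $\gamma_N\to\gamma$ in $\cS$ along some sequence $N\to\infty$, then $\liminf\cE_{{\rm H},N}(\gamma_N)\ge\cE_{\rm NLS}(\gamma)$.
\end{lemma}

\begin{proof}
For the second claim we may assume that the lower limit is finite and, after extraction, that it is a limit. Then $\Tr(h\gamma_N)$ is bounded by~\eqref{eq:coercive}, and $\Tr(h\gamma)\le\liminf\Tr(h\gamma_N)$. The densities $\rho_{\gamma_N}$ converge to $\rho_\gamma$ in $L^1$. They are bounded in $L^3$ by~\eqref{eq:HO} and the Sobolev embedding $H^1\subset L^6$, so they converge in $L^2$. Since $\|w_N\|_{L^1}=\|w\|_{L^1}$ and $w_N*f\to af$ in $L^2$ for each $f\in L^2$, it follows that
$$
\int\rho_{\gamma_N}\,(w_N*\rho_{\gamma_N})\to a\int\rho_\gamma^2 .
$$
This proves the second claim. The same limit with $\gamma_N=\gamma$ proves the first one when $\Tr(h\gamma)<\infty$, and otherwise both energies are infinite.
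\end{proof}

\end{document}
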